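\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\sq}{\mathscr{S}}
\newcommand{\tq}{\mathscr{T}}
\newcommand{\PC}{\mathscr{PC}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sa}{\mathsf{a}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
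\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\begin{document}

\title[A Littlewood--Richardson rule in the peak algebra]
{A Littlewood--Richardson rule for lifts of Schur's Q-functions to the peak algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift every Schur Q-function to the peak algebra so that right multiplication
by the lift has an explicit positive expansion in the Jing--Li basis. This
extends the right-Pieri rule of Jing and Li from one row to all strict
partitions. Their own lift has the same positivity exactly when the partition
has no three parts $b+1,b,c$ with $c\in\{b-1,b-2\}$. Dually, we obtain a
projection of the Stembridge algebra onto the ring of Schur's Q-functions that
is positive on all skew quasisymmetric Schur P-functions.
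\end{abstract}

\maketitle

\section{Introduction}

The peak algebra $\mP$ is a Hopf subalgebra of the noncommutative symmetric
functions, and its graded dual is Stembridge's algebra $\mB$ of peak functions
\cite{BHT,Ste}. Abelianization maps $\mP$ onto the ring $\Om$ spanned by Schur's
Q-functions $\mS_\la$. Using a noncommutative form of the vertex operator of
\cite{J}, Jing and Li \cite{JL} lifted these functions to the
\emph{noncommutative Schur Q-functions} $\sq_\al\in\mP$ (NSQF for short). They
proved that the NSQF indexed by peak compositions form a basis of $\mP$, and that
this basis has a positive right-Pieri rule, that is, a positive expansion of
$\sq_\al\sq_{(n)}$.

Later work has mostly concerned the dual basis. Kantarc{\i} O\u{g}uz \cite{KO}
proved the conjecture of \cite{JL} that it is positive in the peak functions, and
showed that its products are not positive. Choi, Nam and Oh \cite{CNO}, and
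independently Searles and Slattery-Holmes \cite{SS}, expanded it positively in
the peak Young quasisymmetric Schur functions of \cite{Se}. For products of the
NSQF themselves we know of no rule beyond the Pieri rule. The unshifted theory
suggests what to expect: Berg, Bergeron, Saliola, Serrano and Zabrocki extended
the right-Pieri rule of the immaculate basis \cite{BBSSZ} to a positive
Littlewood--Richardson rule in which the right factor is indexed by any partition
\cite[\S7]{BBSSZ2}.

Our main result is such a rule in the peak algebra, for all strict partitions. It
requires a new lift. For a strict partition $\la$ with $r$ parts, expand
\[
x_1^2\cdots x_{r-1}^2x_r\prod_{i+2\le j\le r}(x_i+x_j)\;
s_{\la-(r,\dots,2,1)}(x_1,\dots,x_r)
\]
and replace each monomial $x^\ga$ by $\sq_\ga$. We show that the resulting
element $\tq_\la$ lifts $\mS_\la$, and that this lift commutes with all skewing
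operators coming from $\Om$ (Theorem~\ref{lift}). We then expand
$\sq_\al\tq_\la$ for every peak composition $\al$, with coefficients that count
tableaux (Theorem~\ref{LR}). Since $\tq_{(n)}=\sq_{(n)}$, the right-Pieri rule is
the one-row case.

The change of lift is necessary. The direct analogue of the immaculate rule is
false, as $\sq_{3222}$ has coefficient $-2$ in $\sq_{21}\sq_{321}$. Our second
result gives its exact range of validity (Theorem~\ref{class}). Suppose that
$\sq_\be$ has nonzero image in $\Om$. Then all products $\sq_\al\sq_\be$ are
positive if and only if $\be$ is a strict partition having no three parts
$b+1,b,c$ with $c\in\{b-1,b-2\}$. We do not classify the positive $\sq_\be$ whose
image is zero (see Remark~\ref{last}).

The new lift is adjoint to an explicit $\Om$-linear projection $R:\mB\to\Om$.
The freeness of $\mB$ over $\Om$, proved by Li \cite{Li}, gives the existence of
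such projections; what we need is one with positivity properties. Our formula for
$R$ is modeled on the symmetrization formulas for Schur and Hall--Littlewood
polynomials \cite{Mac}. It plays a role similar to that of the unshifted
projection of Egge, Loehr and Warrington \cite{ELW}, in the form given in
\cite{GR,Ge}.

The paper is arranged as follows. In \S2 we fix notation and reduce products to
skewing operators. In \S3 we construct $R$ and $\tq_\la$, prove the
Littlewood--Richardson rule and give its dual form. In \S4 we determine when the
original lift is positive.

\section{Background}

\subsection{Notation and definitions}
We work over $\mathbb Q$ and write $\bN$ (resp.\ $\bN_0$) for the positive
(resp.\ nonnegative) integers. A \emph{peak composition} is a finite, possibly
empty, sequence of positive integers in which only the last part may equal $1$.
The set $\PC$ of peak compositions contains the strict partitions. The empty
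partition has first part $0$. Put
\[
\De_r=\prod_{1\le i<j\le r}\frac{x_i-x_j}{x_i+x_j}.
\]
Unless stated otherwise, rational functions are expanded in the region
$|x_1|>\dots>|x_r|$, and $\CT$ denotes the constant term. A bar denotes the
substitution $x_i\mapsto x_i^{-1}$.

Let $\Om=\mathbb Q[p_1,p_3,\dots]$ and
$q(t)=\sum_nq_nt^n=\prod_i(1+x_it)/(1-x_it)$, with $q_n=0$ for $n<0$. For
$\ep\in\bN_0^s$ let $q_\ep=q_{\ep_1}\cdots q_{\ep_s}$. For $\ga\in\bZ^r$ let
$\mS_\ga$ be the coefficient of $z^\ga$ in $q(z_1)\cdots q(z_r)\De_r(z)$. We use
the following facts from \cite[Ch.~III, \S8]{Mac}.

The function $\mS_\ga$ is alternating in $\ga\in\bN^r$. For $\la$ strict, the
$\mS_\la$ and the $P_\la=2^{-\ell(\la)}\mS_\la$ are dual bases for the inner
product $[\cdot,\cdot]$ of $\Om$. Write $F^\perp$ for the adjoint of
multiplication by $F$. Then $q(t)^\perp F=F(t,x_1,x_2,\dots)$. Let $\Om^+$ be the
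cone spanned by the $P_\mu$. By the Pieri rule, $\Om^+$ is stable under $q_k$ and
$q_k^\perp$, the product $q_kP_\mu$ involves only $P_\nu$ with
$\nu\supseteq\mu$, and $q_k^\perp P_\mu=0$ for $k>\mu_1$. Finally,
\begin{equation}\label{kostka}
q_\ep^\perp\mS_\la=\sum_\mu K_{\la/\mu,\ep}\,\mS_\mu,
\end{equation}
where $K_{\la/\mu,\ep}$ is the coefficient of $x^\ep$ in the skew Q-function
$\mS_{\la/\mu}=P_\mu^\perp\mS_\la$. It is the number of marked shifted tableaux
of shape $\la/\mu$ and weight $\ep$.

\subsection{The peak algebra and the NSQF}
We recall what we need from \cite[\S\S2--4]{JL}. The algebra $\mP$ is generated
by the coefficients of a series $Q(t)=\sum_{n\ge0}Q_nt^n$ with $Q_0=1$ and
$Q(t)Q(-t)=1$. We set $Q_n=0$ for $n<0$, and also write $Q_n$ for the operator of
left multiplication by $Q_n$. The map $\pi:\mP\to\Om$ sends $Q_n$ to $q_n$. The
algebra $\mB$ of quasisymmetric functions contains $\Om$, and the Cauchy kernel
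expresses its duality with $\mP$ as
\begin{equation}\label{cauchy}
[Q(x_1)\cdots Q(x_n),f]=f(x_1,\dots,x_n),\qquad f\in\mB.
\end{equation}
For $G\in\mP$ and $F\in\Om$ we have $[G,F]=[\pi G,F]$. By \eqref{cauchy}, every
$f\in\mB$ satisfies
\begin{equation}\label{cancel}
f(x_1,\dots,x_i,t,-t,x_{i+1},\dots,x_n)=f(x_1,\dots,x_n).
\end{equation}
For $F\in\Om$, the adjoint $F^\perp\in\operatorname{End}(\mP)$ of multiplication
by $F$ multiplies $Q(x_1)\cdots Q(x_n)$ by $F(x_1,\dots,x_n)$. Hence $q(u)^\perp$
is an algebra automorphism of $\mP[u]$ with inverse $q(-u)^\perp$, and
\begin{equation}\label{FQ}
F^\perp Q(t)=Q(t)\bigl(q(t)^\perp F\bigr)^\perp .
\end{equation}

The creation operators are defined by
$\bB(t)=\sum_{m\in\bZ}\bB_mt^m=Q(t)\,q(-1/t)^\perp$, so that $\bB_m$ is the
operator $\mathbb Y_{-m}$ of \cite{JL}. For $\ga\in\bZ^r$ put
$\bB_\ga=\bB_{\ga_1}\cdots\bB_{\ga_r}$ and $\sq_\ga=\bB_\ga(1)$. Then $\sq_\ga$
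is the coefficient of $x^\ga$ in $Q(x_1)\cdots Q(x_r)\De_r$, we have
$\pi(\sq_\ga)=\mS_\ga$, and $\{\sq_\al\}_{\al\in\PC}$ is a basis of $\mP$.
Trailing zeros of $\ga$ may be dropped. For a polynomial $h=\sum h_\ga x^\ga$ we
write $\sq[h]=\sum h_\ga\sq_\ga$. If $h$ involves only $x_1,\dots,x_r$, then
\begin{equation}\label{ct}
[\sq[h],f]=\CT\bigl(\bar h\,f(x_1,\dots,x_r)\,\De_r\bigr),\qquad f\in\mB.
\end{equation}

For $\al\in\PC$, let $e(\al)=1$ if the last part of $\al$ is $1$, and
$e(\al)=0$ otherwise. Let $\hat\al$ be $\al$ with that part $1$, if present,
deleted.

\begin{lem}\label{basic}
For $F\in\Om$, $G,H\in\mP$, $m\in\bZ$ and $\al\in\PC$,
\begin{align}
F^\perp\bB_m&=\sum_{j\ge0}\bB_{m-j}(q_j^\perp F)^\perp,\label{FB}\\
\bB_m(H)\,G&=\sum_{k\ge0}\bB_{m+k}(H\,q_k^\perp G),\label{BG}\\
\sq_\al G&=\sum_{\ep\in\bN_0^{\ell(\hat\al)}}
\bB_{\hat\al+\ep}\bigl(Q_1^{e(\al)}\,q_\ep^\perp G\bigr).\label{prod}
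\end{align}
\end{lem}
\begin{proof}
The first formula follows from \eqref{FQ}. As $q(-1/t)^\perp$ is multiplicative
with inverse $q(1/t)^\perp$, we have
$\bB(t)(H\,q(1/t)^\perp G)=\bB(t)(H)\,G$, which is the second. The third follows
by iteration, since $\sq_\al=\bB_{\hat\al}(Q_1^{e(\al)})$.
\end{proof}

Let $\mC$ be the cone spanned by the $\sq_\al$, $\al\in\PC$. For $m\ge2$, let
$D_m$ be the linear map that sends $\sq_{(m,\al)}$ to $\sq_\al$ for $\al\in\PC$
and kills the other basis elements. For $m,n\ge2$, both $\bB_m$ and $D_m$
preserve $\mC$, and $D_m\bB_n=\delta_{m,n}$.

\begin{defn}
An element $G\in\mP$ is \emph{right positive} if $\sq_\al G\in\mC$ for all
$\al\in\PC$.
\end{defn}

Applying the maps $D_m$ to \eqref{prod} separates its terms, so we get the
following criterion.

\begin{cor}\label{crit}
$G$ is right positive if and only if $q_\ep^\perp G$ and $Q_1q_\ep^\perp G$ lie
in $\mC$ for all $\ep$. In that case every $q_k^\perp G$ is right positive.
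\end{cor}

\section{A new lift of Schur's Q-functions}

\begin{defn}
For a strict partition $\la$ with $r\ge1$ parts, put $\rho_r=(r,\dots,2,1)$ and
\begin{equation}\label{h}
h_\la=x_1^2\cdots x_{r-1}^2x_r\prod_{i+2\le j\le r}(x_i+x_j)\;
s_{\la-\rho_r}(x_1,\dots,x_r),
\qquad \tq_\la=\sq[h_\la],
\end{equation}
where $s_\nu$ is the Schur polynomial. We also put $h_\emptyset=1$ and
$\tq_\emptyset=1$.
\end{defn}

Every exponent in $h_\la$ is a peak composition of length $r$, so
$\tq_\la\in\mC$. The lexicographically largest term of $h_\la$ is $x^\la$. For
instance,
\[
\tq_{(n)}=Q_n,\qquad \tq_{(a,b)}=\sum_{i=b+1}^a\sq_{(i,\,a+b-i)},\qquad
\tq_{321}=\sq_{321}+\sq_{222}.
\]

\subsection{A projection of the Stembridge algebra}
For a rational function $g$ of $x_1,\dots,x_n$, define
\[
\kappa_n=\prod_{i=1}^{n-1}\frac{x_{i+1}}{x_i+x_{i+1}},\qquad
\Alt_n(g)=(-1)^{\binom n2}\sum_{w\in\mathfrak S_n}\sgn(w)\,w(g\kappa_n).
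\]
We regard $f\in\mB$ as a polynomial in $x_1,\dots,x_n$ by setting the other
variables to zero, and put
\begin{equation}\label{Rn}
R_n(f)=\frac{\Alt_n(f)}{\De_n}
=\sum_{w\in\mathfrak S_n}w\Biggl(f\,
\prod_{i=1}^{n-1}\frac{x_{i+1}}{x_{i+1}-x_i}
\prod_{i+2\le j\le n}\frac{x_j+x_i}{x_j-x_i}\Biggr).
\end{equation}
This is an alternating polynomial divided by the Vandermonde determinant, hence a
symmetric polynomial. The map $R_n$ preserves degrees, and $R_0(f)$ is the
constant term of $f$. Define $f'\in\mB$ by $[G,f']=[Q_1G,f]$ for $G\in\mP$. By
\eqref{cauchy}, $f'$ is the coefficient of $y$ in $f(y,x_1,x_2,\dots)$.

\begin{lem}\label{tele}
Let $f\in\mB$ and $x=(x_1,\dots,x_n)$.

\noindent{\upshape(1)} If $n\ge1$, then
$\Alt_{n+1}(f)(x,y)=\Alt_n(f)+y\,\Alt_n(f'-2f/x_1)+O(y^2)$.

\noindent{\upshape(2)} $R_{n+1}(f)(x,0)=R_n(f)$ and
$R_{n+2}(f)(x,t,-t)=R_n(f)$.
\end{lem}
\begin{proof}
(1) Each term of $\Alt_{n+1}(f)$ comes from a term of $\Alt_n(f)$ by inserting
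$y$ in some position $p$, and this multiplies the sign by $(-1)^{p-1}$. By
symmetry it suffices to treat the identity ordering of $x$. Modulo $y^2$, the
insertion changes $f\kappa_n$ into
\[
\begin{cases}
\bigl(f+y(f'-f/x_1)\bigr)\kappa_n,&p=1,\\
y\,(1/x_{p-1}+1/x_p)\,f\kappa_n,&2\le p\le n,\\
y\,f\kappa_n/x_n,&p=n+1.
\end{cases}
\]
The signed sum over $p\ge2$ telescopes to $-yf\kappa_n/x_1$, which gives (1).

(2) The first identity follows from (1), and is clear for $n=0$. For the second,
all summands of \eqref{Rn} are regular at a generic point $(x,t,-t)$, and they
vanish unless $t$ and $-t$ are in adjacent positions. The remaining summands
arise from an ordering of $x$ by inserting $(t,-t)$ or $(-t,t)$ into one of its
$n+1$ gaps. By \eqref{cancel} this does not change $f$. A variable not adjacent
to the gap contributes the factor $1$. If the gap lies between $u$ and $v$, then
inserting $(t,-t)$ multiplies the summand by
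\[
\frac12\cdot\frac t{t+u}\cdot\frac v{v-t}\cdot\frac{u+v}v
=\frac12\Bigl(\frac t{t+u}-\frac t{t-v}\Bigr).
\]
The right side is also valid for the first gap with $u=0$, and for the last gap
with $v=\infty$. Adding the same expression with $-t$ in place of $t$ gives
$t^2/(t^2-u^2)-t^2/(t^2-v^2)$. The sum over all gaps telescopes to $1$.
\end{proof}

\begin{prop}\label{proj}
The polynomials $R_n(f)$ are the restrictions of a single element $R(f)\in\Om$.
The map $R:\mB\to\Om$ is $\Om$-linear and is the identity on $\Om$.
\end{prop}
\begin{proof}
By Lemma~\ref{tele}(2), the $R_n(f)$ define a symmetric function $R(f)$ that
satisfies \eqref{cancel}. Such a function lies in $\Om$ (cf.\ \cite{Pr}). Indeed,
adjoining $N$ pairs of variables $(t_i,-t_i)$ fixes the odd power sums and shifts
$p_2,p_4,\dots,p_{2N}$ by algebraically independent quantities, so no even power
sum can occur. Linearity over $\Om$ is clear from \eqref{Rn}. Finally $R(1)$ has
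degree zero, so it equals $R_0(1)=1$.
\end{proof}

Let $\la$ be strict with $r\ge1$ parts, and put
\[
\sa_\la=\det\bigl(x_i^{\la_j}\bigr)_{i,j\le r},\qquad
\langle g\rangle_\la=\frac1{r!}\CT(\bar\sa_\la\,g).
\]
The next lemma links $R$ with $\tq_\la$.

\begin{lem}\label{chamber}
For every polynomial $p(x_1,\dots,x_r)$ and every $f\in\mB$,
\[
[\sq[p\,h_\la],f]=\langle\Alt_r(\bar pf)\rangle_\la .
\]
\end{lem}
\begin{proof}
Since $\sa_\la=x_1\cdots x_r\prod_{i<j}(x_i-x_j)\,s_{\la-\rho_r}$, we have
$\bar h_\la\De_r=(-1)^{\binom r2}\bar\sa_\la\kappa_r$. By \eqref{ct}, the left
side of the lemma is therefore $(-1)^{\binom r2}\CT(g)$, where
$g=\bar\sa_\la\,\bar p\,f\kappa_r$.

We claim that $g$ has the same constant term in each of the $r!$ regions
$|x_{w(1)}|>\dots>|x_{w(r)}|$. It suffices to compare two regions that differ by
exchanging two variables of consecutive sizes. The expansions agree unless these
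variables are $x_i$ and $x_{i+1}$ for some $i$. In that case we take the residue
at $x_{i+1}=-x_i$. Up to sign, the difference is a constant term of
\[
g\cdot\frac{x_i+x_{i+1}}{x_{i+1}}\bigg|_{x_i=t,\;x_{i+1}=-t}.
\]
By \eqref{cancel}, the factor $f$ does not depend on $t$. The factors that do
depend on $t$ are
\[
\bar\sa_\la\,\bar p\cdot\frac t{x_{i-1}+t}\cdot\frac{x_{i+2}}{x_{i+2}-t},
\]
where a fraction is omitted if its index is out of range. The specialized
determinant $\bar\sa_\la$ vanishes at $t=-x_{i-1}$ and at $t=x_{i+2}$, since two
of its rows then coincide. So this product is a Laurent polynomial in $t$. It
tends to $0$ as $t\to\infty$, because all parts of $\la$ are positive. Hence it
has no constant term in $t$, which proves the claim.

Averaging over the regions gives $\CT(g)=\frac1{r!}\sum_w\CT(w(g))$. As
$\bar\sa_\la$ is alternating, the lemma follows.
\end{proof}

\begin{theorem}\label{lift}
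Let $\tq:\Om\to\mP$ be the linear map with $\tq(\mS_\la)=\tq_\la$. Then $\tq$ is
adjoint to $R$. Consequently,
\[
\pi(\tq_\la)=\mS_\la\qquad\text{and}\qquad
F^\perp\tq=\tq F^\perp\quad\text{for all }F\in\Om.
\]
\end{theorem}
\begin{proof}
For $F\in\Om$, formula \eqref{ct} and the alternating property of $\mS_\ga$ give
\[
\langle F\De_r\rangle_\la
=\frac1{r!}\sum_w\sgn(w)\,[\mS_{w\la},F]=[\mS_\la,F].
\]
So Lemma~\ref{chamber} with $p=1$ yields
$[\tq_\la,f]=\langle R(f)\De_r\rangle_\la=[\mS_\la,R(f)]$. The equality of the
outer terms is trivial for $\la=\emptyset$. The two consequences are adjoint to
the identities $R|_\Om=\mathrm{id}$ and $R(Ff)=F\,R(f)$.
\end{proof}

\subsection{The right Littlewood--Richardson rule}
By Corollary~\ref{crit}, it remains to compute $Q_1\tq_\la$. Put
\[
h^{(0)}_\la=h_\la,\qquad
h^{(1)}_\la=2x_1h_\la+h_{(\la,1)}\quad(\la\ne\emptyset),\qquad
h^{(1)}_\emptyset=x_1,
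\]
where $h_{(\la,1)}=0$ if the last part of $\la$ is $1$. These polynomials have
nonnegative integer coefficients, and all their exponents are peak compositions.

\begin{prop}\label{Q1T}
For every strict partition $\la$ we have $Q_1\tq_\la=\sq[h^{(1)}_\la]$.
\end{prop}
\begin{proof}
We may assume that $r=\ell(\la)\ge1$. Let $f\in\mB$. By Lemma~\ref{tele}(1), the
coefficient of $x_{r+1}$ in $R(f)(x_1,\dots,x_{r+1})\De_{r+1}$ is
$\Alt_r(f')-2\Alt_r(f/x_1)$. Apply $\langle\cdot\rangle_\la$ to both expressions.
By \eqref{ct} the first gives
\[
\frac1{r!}\sum_w\sgn(w)\,[\mS_{(w\la,1)},R(f)]
=[\mS_{(\la,1)},R(f)]=[\sq[h_{(\la,1)}],f].
\]
The last step is Theorem~\ref{lift} if $\la_r>1$, and both sides vanish if
$\la_r=1$. By Lemma~\ref{chamber} the second gives
$[Q_1\tq_\la,f]-2[\sq[x_1h_\la],f]$. Since $f$ is arbitrary, we are done.
\end{proof}

\begin{theorem}\label{LR}
Let $\la$ be any strict partition and $\al$ any peak composition. With
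$s=\ell(\hat\al)$ and $e=e(\al)$,
\begin{equation}\label{rule}
\sq_\al\tq_\la=\sum_{\mu\subseteq\la}
\sq\Bigl[x^{\hat\al}\;\mS_{\la/\mu}(x_1,\dots,x_s)\;
h^{(e)}_\mu(x_{s+1},x_{s+2},\dots)\Bigr],
\end{equation}
where $\mu$ runs over strict partitions. Every monomial on the right has a
nonnegative integer coefficient, and its exponent is a peak composition. In
particular, $\tq_\la$ is right positive.
\end{theorem}
\begin{proof}
By Theorem~\ref{lift} and \eqref{kostka},
$q_\ep^\perp\tq_\la=\sum_\mu K_{\la/\mu,\ep}\tq_\mu$. Substitute this into
\eqref{prod} and use Proposition~\ref{Q1T} when $e=1$. This gives \eqref{rule}.
The remaining assertions follow from \eqref{h}, since all parts of $\hat\al$ are
at least $2$.
\end{proof}

Write $\sq_\al\tq_\la=\sum_{\ga\in\PC}c^\ga_{\al\la}\sq_\ga$. If $e=0$ and
$\ell(\ga)=s+r$ with $r\ge1$, then $c^\ga_{\al\la}$ counts triples consisting of
the following objects, for some strict partition $\mu$ with $r$ parts:
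\begin{itemize}
\item a marked shifted tableau of shape $\la/\mu$ and weight
$(\ga_1,\dots,\ga_s)-\al$;
\item a semistandard tableau of shape $\mu-\rho_r$ with entries at most $r$;
\item a choice of one element from each pair $\{i,j\}$ with $i+2\le j\le r$.
\end{itemize}
The last two objects must have total weight
$(\ga_{s+1},\dots,\ga_{s+r})-(2,\dots,2,1)$. The other cases are read off from
\eqref{rule} in the same way. For $\la=(n)$ we recover the right-Pieri rule
\cite[Prop.~4.2]{JL}.

\begin{exam}
The elements $q_k^\perp\mS_{321}$ for $k=0,1,2,3$ are $\mS_{321}$, $2\mS_{32}$,
$2\mS_{31}$ and $2\mS_{21}$. Hence
\begin{align*}
\sq_{21}\tq_{321}={}&2(\sq_{2421}+\sq_{2322})
+2(\sq_{3321}+\sq_{3222}+2\sq_{342})\\
&+4(\sq_{441}+\sq_{432})+4\sq_{531}.
\end{align*}
Applying $\pi$ gives $\mS_{21}\mS_{321}=4\mS_{531}$.
\end{exam}

\subsection{Skew quasisymmetric Schur P-functions}
Let $\{\sq^*_\ga\}\subset\mB$ be the basis dual to $\{\sq_\ga\}_{\ga\in\PC}$.
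Define $\sq^*_{\ga/\al}\in\mB$ by $[G,\sq^*_{\ga/\al}]=[\sq_\al G,\sq^*_\ga]$ for
$G\in\mP$.

\begin{cor}
For $\al,\ga\in\PC$ we have $R(\sq^*_{\ga/\al})=\sum_\la c^\ga_{\al\la}P_\la$.
Hence, if $F=\sum b_{\ga,\al}\sq^*_{\ga/\al}$ is symmetric, then
\[
F=\sum_\la\Bigl(\sum_{\ga,\al}b_{\ga,\al}\,c^\ga_{\al\la}\Bigr)P_\la .
\]
In particular, $F$ is Schur P-positive if all $b_{\ga,\al}\ge0$.
\end{cor}
\begin{proof}
We have
$[\mS_\la,R(\sq^*_{\ga/\al})]=[\tq_\la,\sq^*_{\ga/\al}]=c^\ga_{\al\la}$. A
symmetric element of $\mB$ lies in $\Om$ by the argument in
Proposition~\ref{proj}, so it is fixed by $R$.
\end{proof}

\section{The range of positivity for the NSQF}

We now return to the original lift. Recall that $\pi(\sq_\be)\ne0$ exactly when
the parts of $\be\in\PC$ are distinct.

\begin{defn}
A strict partition $\la$ is \emph{admissible} if there is no
$i\le\ell(\la)-2$ such that $\la_i-\la_{i+1}=1$ and $\la_{i+1}-\la_{i+2}\le2$.
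\end{defn}

\begin{theorem}\label{class}
Let $\be$ be a peak composition with distinct parts. Then $\sq_\be$ is right
positive if and only if $\be$ is an admissible strict partition.
\end{theorem}

For example, this covers all strict partitions with at most two parts and all
those whose parts differ by at least two. The theorem follows from
Corollary~\ref{crit} and Propositions~\ref{suff}, \ref{nec1} and \ref{nec2}
below.

\subsection{Truncated creation operators}
Define operators $Z_j$ on $\Om$ by $\sum_jZ_jt^j=q(-1/t)\,q(t)^\perp$. Then
$Z_j=(-1)^jY_j$, where $Y_j$ are the vertex operators of \cite{J}. They satisfy
$Y_{-j}\mS_\mu=\mS_{(j,\mu)}$ and $Y_iY_j+Y_jY_i=2(-1)^i\delta_{i,-j}$. It follows
that $Z_0P_\mu=(-1)^{\ell(\mu)}P_\mu$. For $j\ge1$ and
$\sigma=(-1)^{\#\{i\,:\,\mu_i>j\}}$, it also follows that
\begin{equation}\label{Z}
\begin{aligned}
Z_jP_\mu&=\sigma P_{\mu\setminus j},&Z_{-j}P_\mu&=0
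&&\text{if $j$ is a part of $\mu$},\\
Z_jP_\mu&=0,&Z_{-j}P_\mu&=2(-1)^j\sigma P_{\mu\cup j}&&\text{otherwise}.
\end{aligned}
\end{equation}
For $F\in\Om$, $a,k\in\bZ$ and $d\in\{0,1,2\}$, define operators on $\mP$ by
\begin{gather*}
T^d_a(F)=\sum_{n\ge d}Q_n(Z_{a-n}F)^\perp,\qquad
U^d_{a,k}(F)=T^d_a(Fq_k)+T^d_a(F)q_k^\perp,\\
\Phi^d_a(F)=\frac12\sum_{k\ge0}\bB_{k+2}\,U^d_{a-1,k}(F).
\end{gather*}
On any given element these sums are finite. We omit the superscript $d$ when it
is $0$. By \eqref{FQ}, $T_a(F)=F^\perp\bB_a$.

\begin{lem}\label{ident}
The following identities hold:
\begin{align}
T^d_a(Fq_k)-T^d_a(F)q_k^\perp&=U^d_{a-1,k-1}(F),\label{comm}\\
Q_1T_a(F)&=\Phi_a(F)+T^1_{a+1}(F),\label{str0}\\
\sum_{n\ge0}(Q_1Q_n-Q_nQ_1)(Z_{a-n}F)^\perp&=\Phi^2_a(F).\label{str2}
\end{align}
\end{lem}
\begin{proof}
Moving $q(u)$ from the right of $\sum_jZ_jt^j$ to its left produces the factor
$(1+tu)/(1-tu)$. Therefore
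\[
Z_jq_k-q_kZ_j=Z_{j-1}q_{k-1}+q_{k-1}Z_{j-1},\qquad
\tfrac12(Z_jq_k+q_kZ_j)=\sum_{i\ge0}q_{k-i}Z_{j-i}.
\]
The first relation gives \eqref{comm}. The second gives
\[
\tfrac12U^d_{a-1,k}(F)
=\sum_{m\ge d}\sum_{i\ge0}Q_m\,q_{k-i}^\perp(Z_{a-1-m-i}F)^\perp .
\]
By \eqref{BG}, the operator $\sum_k\bB_{k+2}Q_mq_{k-i}^\perp$ is left
multiplication by $\sq_{(i+2,m)}$. Setting $n=m+i+1$, we obtain
\[
\Phi^d_a(F)=\sum_{n>d}\Bigl(\sum_{m=d}^{n-1}\sq_{(n+1-m,\,m)}\Bigr)
(Z_{a-n}F)^\perp .
\]
For $n\ge1$, Proposition~\ref{Q1T} says that
$Q_1Q_n=2Q_{n+1}+\sum_{m=1}^{n-1}\sq_{(n+1-m,\,m)}$. Moreover
$\sq_{(n+1,0)}=Q_{n+1}$ and $\sq_{(n,1)}=Q_nQ_1-2Q_{n+1}$. So the inner sum is
$Q_1Q_n-Q_{n+1}$ for $d=0$ and $Q_1Q_n-Q_nQ_1$ for $d=2$. Both expressions vanish
for $0\le n\le d$. This proves \eqref{str0} and \eqref{str2}.
\end{proof}

For $b\ge0$, let $\mV_b$ be the space of all $H\in\mP$ such that
$P_\mu^\perp H=0$ whenever $\mu_1>b$. It is stable under every $F^\perp$,
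$F\in\Om$.

\begin{lem}\label{width}
{\upshape(1)} Let $\mu=(m,\nu)$ be a strict partition and $E\in\mV_{m-1}$. Then,
for all $a$ and all $j\ne m$,
\[
P_\mu^\perp\bB_aE=Q_{a-m}P_\nu^\perp E,\qquad
(Z_jP_\mu)^\perp\bB_aE=-Q_{a-m}(Z_jP_\nu)^\perp E .
\]
In particular, $\bB_a\mV_b\subseteq\mV_{\max(a,b)}$.

\noindent{\upshape(2)} Let $a\ge d$ and $E\in\mV_{a-d}$. Then $T^d_a(P_\mu)E$
equals $T_a(P_\mu)E$ if $\mu_1\le a-d$, and is zero otherwise.
\end{lem}
\begin{proof}
Let $\mu=(m,\nu)$ and $E\in\mV_{m-1}$. For $j\ne m$, by \eqref{Z}, $Z_jP_\mu$ is
zero or a multiple of some $P_\eta$ with $\eta_1\ge m$. So only the term $n=a-m$
contributes to $T^d_a(P_\mu)E$. This proves the first formula in (1) and the
vanishing in (2). The rest of (2) holds because $Z_jP_\mu=0$ for $j>\mu_1$.

Consider the second formula in (1). If $|j|<m$, then $Z_jP_\nu=cP_\eta$ with
$\eta_1<m$ and $Z_jP_\mu=-cP_{(m,\eta)}$, so the first formula applies. If
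$|j|\ge m$, then $(Z_jP_\nu)^\perp E=0$. In this case $Z_jP_\mu$ is zero, or else
$j<-m$ and it is a multiple of $P_{(-j,\mu)}$. We then have
$P_{(-j,\mu)}^\perp\bB_aE=Q_{a+j}P_\mu^\perp E=0$.
\end{proof}

\subsection{Positivity for admissible partitions}

\begin{prop}\label{suff}
Let $\la$ be admissible, $b=\la_1$ and $G=\sq_\la$. For every $F\in\Om^+$, the
following elements lie in $\mC$:
\begin{enumerate}
\item[(a)] $F^\perp G$ and $Q_1F^\perp G$;
\item[(b)] $T_a(F)q_\ep^\perp G$, for all $a>b$ and all $\ep$;
\item[(c)] $T_b(F)q_l^\perp G$, for all $l$, provided that $(b+1,\la)$ is
admissible.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $\ell(\la)$. The constant term of $Z_jF$ is $[q_j,F]\ge0$, so
\begin{equation}\label{base}
T^d_a(F)(1)\in\mC\qquad\text{for all $a$, $d$ and }F\in\Om^+.
\end{equation}
Together with $1,Q_1\in\mC$, this settles $\la=\emptyset$.

Now let $\la=(b,\la')$ and $E=\sq_{\la'}\in\mV_{b-1}$, so that
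$G=\bB_bE\in\mV_b$. Below, $E'$ denotes any element of the form $q_\ep^\perp E$.
By (b) for $\la'$ and Lemma~\ref{width}(2),
\begin{equation}\label{I}
T_a(F)E',\ T^1_a(F)E'\in\mC\qquad(a\ge b,\ F\in\Om^+).
\end{equation}
By (b) for $\la'$ if $b-1>\la'_1$, and by (c) for $\la'$ if $b-1=\la'_1$,
\begin{equation}\label{II}
U_{b-1,k}(F)E\in\mC,\quad\text{and hence}\quad\Phi_b(F)E\in\mC
\qquad(F\in\Om^+).
\end{equation}
Assertion (a) follows, because $F^\perp G=T_b(F)E$ and, by \eqref{str0},
$Q_1F^\perp G=\Phi_b(F)E+T^1_{b+1}(F)E$.

For (b) and (c) we may take $F=P_\mu$. Put $X=T_a(P_\mu)f^\perp G$, where
$f=q_\ep$ in (b), while $f=q_l$ and $a=b$ in (c). If $\mu_1\le a-2$, then
\eqref{FB} involves only operators $\bB_j$ with $j\ge2$, and $X\in\mC$ by (a). If
$\mu=\emptyset$ and $a=1$, then $G=Q_1$, and $X$ is $0$ or $2Q_1$. So let
$\mu=(m,\nu)$ with $m\ge a-1$. If $m>b$, then $X=Q_{a-m}(P_\nu f)^\perp G$ by
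Lemma~\ref{width}(1), and this lies in $\mC$ by (a).

There remain the cases $(a,m)=(b+1,b)$, $(b,b)$ and $(b,b-1)$. In the last case
$(b+1,\la)$ is admissible, so $\la'=\emptyset$ or $\la'_1\le b-3$. Thus
$E\in\mV_{m-1}$ in all three cases. Write
$X=\sum_nQ_nf^\perp(Z_{a-n}P_\mu)^\perp G$. Since $Z_mP_\mu=P_\nu$ and
$Z_mP_\nu=0$, Lemma~\ref{width}(1) gives
\begin{equation}\label{X}
X=Q_{a-m}T_b(P_\nu f)E
-\sum_{n\ge0}Q_nf^\perp\bigl(Q_{b-m}(Z_{a-n}P_\nu)^\perp E\bigr).
\end{equation}

\emph{Case $(b+1,b)$.} As $Z_{b+1}P_\nu=0$, formulas \eqref{X} and \eqref{str0}
give
\[
X=\Phi_b(P_\nu f)E+\bigl(T^1_{b+1}(P_\nu f)-T^1_{b+1}(P_\nu)f^\perp\bigr)E .
\]
The first term is in $\mC$ by \eqref{II}. Apply \eqref{comm} to the factors of
$f=q_{\ep_1}\cdots q_{\ep_s}$ one at a time. The second term becomes
\[
\sum_{i=1}^sU^1_{b,\ep_i-1}(P_\nu q_{\ep_1}\cdots q_{\ep_{i-1}})\,
(q_{\ep_{i+1}}\cdots q_{\ep_s})^\perp E,
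\]
which is in $\mC$ by \eqref{I}.

\emph{Case $(b,b)$.} Here \eqref{X} and \eqref{comm} give
$X=U_{b-1,l-1}(P_\nu)E$, which is in $\mC$ by \eqref{II}.

\emph{Case $(b,b-1)$.} We have $q_l^\perp Q_1=Q_1q_l^\perp+2q_{l-1}^\perp$ as
operators, and $T_b(P_\nu)=T^1_b(P_\nu)$. So \eqref{X}, \eqref{str2} and
\eqref{comm} give
\[
X=\Phi^2_b(P_\nu)q_l^\perp E+Q_1U_{b-1,l-1}(P_\nu)E
-2T^1_b(P_\nu)q_{l-1}^\perp E .
\]
Apply \eqref{str0} to both summands of $U_{b-1,l-1}(P_\nu)$, and then
\eqref{comm} once more. The result is
\[
X=\Phi^2_b(P_\nu)q_l^\perp E+\Phi_{b-1}(P_\nu q_{l-1})E
+\Phi_{b-1}(P_\nu)q_{l-1}^\perp E+U^1_{b-1,l-2}(P_\nu)E .
\]
By the definitions of $\Phi$ and $U$, it suffices to show that
$T^2_{b-1}(F)E'$, $T_{b-2}(F)E'$ and $T^1_{b-1}(F)E'$ lie in $\mC$ for all
$F\in\Om^+$. If $\la'=\emptyset$, this is \eqref{base}. Otherwise
$\la'_1\le b-3$, and it follows from Lemma~\ref{width}(2) and (b) for $\la'$.
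\end{proof}

\subsection{Negative coefficients}
Taking $H=1$ in \eqref{BG} gives $Q_n=\sum_{k\ge0}\bB_{n+k}q_k^\perp$ as
operators. Hence $D_2Q_n=\delta_{n,2}$ for $n\ge2$, and \eqref{str0} implies
\begin{equation}\label{D2}
D_2\bigl(Q_1P_\mu^\perp\bB_aH\bigr)
=P_\mu^\perp\bB_{a-1}H+(Z_{a-1}P_\mu)^\perp H\qquad(\mu_1<a).
\end{equation}
We write $P_0=1$ and $P_{(m,0)}=P_m$.

\begin{prop}\label{nec1}
If the strict partition $\la$ is not admissible, then $\sq_\la$ is not right
positive.
\end{prop}
\begin{proof}
By Lemma~\ref{width}(1),
$q_{\la_1}^\perp\sq_\la=2\sq_{(\la_2,\la_3,\dots)}$. By Corollary~\ref{crit} we
may therefore assume that $\la=(b+1,b,c,\tau)$, where $c\in\{b-1,b-2\}$ and
$c\ge1$. Put
\[
E=\sq_{(c,\tau)},\qquad G=\bB_bE,\qquad X(F)=D_2D_2(Q_1F^\perp\sq_\la).
\]
It suffices to show that $X(q_{b-1}q_{b-2})\notin\mC$.

Let $\mu=(b-1,b-2)$. By \eqref{D2} and \eqref{Z},
\[
D_2(Q_1P_\mu^\perp\sq_\la)=T_b(P_\mu)G
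=Q_1P_{b-2}^\perp G-Q_2P_{b-1}^\perp G
+\sum_{n\ge3}Q_n(Z_{b-n}P_\mu)^\perp G .
\]
A second use of \eqref{D2} gives
$X(P_\mu)=P_{b-2}^\perp\bB_{b-1}E-P_{b-1}^\perp\bB_bE$. For $k\ge1$, formula
\eqref{FB} reads
\[
P_k^\perp\bB_{k+1}
=\bB_1+2\sum_{i=1}^{k-1}\bB_{i+1}P_i^\perp+\bB_{k+1}P_k^\perp .
\]
Consequently
\[
X(P_\mu)=-\bB_bP_{b-1}^\perp E-\bB_{b-1}P_{b-2}^\perp E,
\]
where the last term is omitted if $b=2$. Since $P_c^\perp E=\sq_\tau$, the
coefficient of $\sq_{(c+1,\tau)}$ in $X(P_\mu)$ is $-1$.

If $b=2$, then $q_{b-1}q_{b-2}=2P_\mu$ and we are done. If $b\ge3$, then
$q_{b-1}q_{b-2}-4P_\mu$ is a combination of functions $P_{(m,k)}$ with $m\ge b$
and $m+k=2b-3$. We check that $X$ vanishes on each of them. For $m>b+1$ this
holds because $\sq_\la\in\mV_{b+1}$. For $m=b+1$, Lemma~\ref{width}(1) and
\eqref{D2} give $X(P_{(m,k)})=D_2P_{b-4}^\perp\bB_{b-1}E$. For $m=b$,
Lemma~\ref{width}(1) gives $T_b(P_{(b,k)})G=P_k^\perp G-T_b(P_k)E=0$, so
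\eqref{D2} yields $X(P_{(m,k)})=D_2P_{b-3}^\perp\bB_bE$. In both cases the
expansion \eqref{FB} involves only operators $\bB_j$ with $j\ge3$, which $D_2$
kills.
\end{proof}

For $\la=(3,2,1)$, the proof shows that $\sq_{222}$ has coefficient $-2$ in
$Q_1q_1^\perp\sq_{321}$. By \eqref{prod}, this is the coefficient of $\sq_{3222}$
in $\sq_{21}\sq_{321}$ quoted in the introduction.

\begin{prop}\label{nec2}
If $\be\in\PC$ has distinct parts and $\sq_\be$ is right positive, then $\be$ is
decreasing.
\end{prop}
\begin{proof}
We use induction on $\ell(\be)$. Let $M=\be_i$ be the largest part. By
\eqref{comm} with $F=1$,
\[
q_M^\perp\bB_a+\bB_aq_M^\perp=q_{M+1}^\perp\bB_{a+1}-\bB_{a+1}q_{M+1}^\perp .
\]
For $a<M$ the right side kills $\mV_M$. Together with Lemma~\ref{width}(1), this
gives $q_M^\perp\sq_\be=2(-1)^{i-1}\sq_{\be^-}$, where $\be^-\in\PC$ is $\be$
with the part $M$ deleted. By Corollary~\ref{crit}, $i$ is odd and $\sq_{\be^-}$
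is right positive. So $\be^-$ is decreasing, and we are done if $i=1$.

Suppose that $i\ge3$. Write $\be=(\be_1,\dots,\be_{i-2},a,M,\tau)$. Then $a\ge2$
and $M\ge a+2$. By \eqref{FB},
\[
D_mq_{a-1}^\perp\bB_m=q_{a-1}^\perp\quad(m>a),\qquad
D_{a+1}q_{a-1}^\perp\bB_a=2D_{a+1}\bB_1 .
\]
We have $\bB_1=Q_1-\sum_{k\ge1}\bB_{k+1}q_k^\perp$, and \eqref{str0} gives
$Q_1\bB_M=\Phi_M(1)+\bB_{M+1}$. Using \eqref{comm} and \eqref{FB}, we find
\begin{align*}
D_{a+1}\bB_1\bB_M&=\tfrac12U_{M-1,a-1}(1)-q_a^\perp\bB_M\\
&=-\tfrac12\bigl(q_a^\perp\bB_M+\bB_Mq_a^\perp\bigr)
=-\sum_{j=0}^a\bB_{M-j}q_{a-j}^\perp .
\end{align*}
All indices $M-j$ are at least $2$. Hence
$\sq_{(\be_1,\dots,\be_{i-2},\,a+1,\,M-a,\,\tau)}$ has coefficient $-2$ in
$q_{a-1}^\perp\sq_\be$. This contradicts Corollary~\ref{crit}.
\end{proof}

\begin{rem}\label{last}
The Euler relations $Q(t)Q(-t)=1$ give $\sq_{22}=Q_1Q_3-Q_3Q_1$ and
$Q_1\sq_{22}=-\sq_{221}$. As $Q_1$ is the only homogeneous lift of $\mS_{(1)}$,
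no choice of homogeneous lifts has a positive rule for \emph{left} multiplication
in this basis.

Moreover, $q_k^\perp\sq_{22}=0$ for $k\ge1$. By \eqref{prod}, the product
$\sq_\al\sq_{22}$ is $\sq_{(\al,2,2)}$ if $e(\al)=0$, and
$-\sq_{(\hat\al,2,2,1)}$ if $e(\al)=1$. Thus $\sq_{2222}=\sq_{22}^2$ is right
positive, so the hypothesis of distinct parts cannot be dropped from
Theorem~\ref{class}. We leave open the classification of the right positive
$\sq_\be$ in the kernel of $\pi$.
\end{rem}

\end{document}
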